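\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}

\title{Segre Products of Species and the Existence of Non-Degenerate Potentials}
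\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geuenich and Labardini-Fragoso asked whether every skew-symmetrizable matrix is realized by a species with a non-degenerate potential. In this article we answer the question. Using Segre products of species, we construct such a realization under a parity condition on the skew-symmetrizer. The condition holds for every matrix of size at most $5$. We then give a matrix of size $6$ with no such realization over any field, and one of size $10$ with no such realization over arbitrary division rings.

It follows that a set of weights allows all matrices to be realized exactly when the ratios of its elements are squares. We also find a skew-symmetrizable matrix which has no categorification without loops and $2$-cycles in a Hom-finite $2$-Calabi--Yau category over any field.
\end{abstract}

\maketitle
\tableofcontents

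\section{Introduction}

In \cite{DWZ1} Derksen, Weyman and Zelevinsky lifted the mutation of skew-symmetric matrices to quivers with potentials. They proved that over an uncountable field every $2$-acyclic quiver has a non-degenerate potential, which means that no sequence of mutations creates a $2$-cycle. This is the basis of their work on cluster algebras in \cite{DWZ2}. Cluster algebras are defined for all skew-symmetrizable matrices \cite{FZ}, and the classical counterpart of a quiver in this generality is a species \cite{DR}. Mutations of species with potentials have been developed in several settings \cite{Dem,Ngu,LZ,BL,Geu}. Geuenich and Labardini-Fragoso asked the following \cite[Question 2.23]{GL1}.

\begin{quote}
Does every skew-symmetrizable matrix have a species realization which admits a non-degenerate potential?
\end{quote}

Labardini-Fragoso and Zelevinsky gave a positive answer when the entries $d_i$ of the skew-symmetrizer are pairwise coprime \cite{LZ}. L\'opez-Aguayo extended this to matrices with $d_j\mid b_{ij}$ for all $i,j$ \cite{Lop}, and many matrices coming from surfaces with orbifold points are treated in \cite{GL1,GL2}. In the other direction, Demonet found a matrix which his group species cannot realize \cite{Dem}, and it is known that particular species can fail to have a non-degenerate potential \cite{GL1,Geu}. These examples leave open the possibility of choosing other division algebras. To our knowledge the question has remained open.

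The choice of division algebras does matter, and in the first part of the paper we exploit it. We express our construction using a product taken from S\"oderberg \cite[Sections 9 and 11]{Sod}. He forms the Segre product of two species by tensoring their division algebras and their bimodules, and reads off properties of the product from the factors. We take the Segre product of very simple species, each built from a chain $\K\subset L\subset A$, where $A$ is a division algebra of prime degree and $L$ is a maximal subfield. This gives the following result, where $v_p$ is the $p$-adic valuation.

\begin{theorem*}(Theorem~\ref{thm:positive})
Let $B$ be a matrix with skew-symmetrizer $(d_1,\dots,d_n)$. Assume that, for every prime $p$, the numbers occurring at least three times in the list $v_p(d_1),\dots,v_p(d_n)$ all have the same parity. Then $B$ is realized by a species over a field which admits a non-degenerate potential.
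\end{theorem*}

The hypothesis holds when the $d_i$ are pairwise coprime, when all ratios $d_i/d_j$ are squares, and whenever $n\le 5$. In the second part of the paper we show that the answer to the question is negative already for the smallest skew-symmetrizer not covered, namely $(2,2,2,1,1,1)$.

\begin{theorem*}(Theorems~\ref{thm:six} and~\ref{thm:star})
Let $\K$ be any field. No $\K$-species realizing
\begin{equation}\label{eq:six}
B_6=\begin{pmatrix}
0&-2&1&1&0&0\\
2&0&-1&-1&0&0\\
-1&1&0&0&-1&1\\
-2&2&0&0&-1&1\\
0&0&2&1&0&-2\\
0&0&-2&-1&2&0
\end{pmatrix}
\end{equation}
admits a non-degenerate potential. There is also a skew-symmetrizable matrix of size $10$ for which the same holds for species over arbitrary division rings.
\end{theorem*}

The proof uses only what a mutation does to the bimodules, so it does not depend on the precise definition of a potential. As in Demonet's example, the obstruction is a $2$-cycle whose two bimodules have equal dimensions but are not dual to each other. The new point is that no choice of division rings avoids it. Together the two theorems give sharp bounds.

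\begin{corollary*}(Corollary~\ref{cor:sharp})
The smallest size of a skew-symmetrizable matrix with no non-degenerate realization over a field is $6$. Given a set $\mathcal D$ of positive integers, all matrices with a skew-symmetrizer whose entries lie in $\mathcal D$ have a non-degenerate realization if and only if the ratio of any two elements of $\mathcal D$ is the square of a rational number.
\end{corollary*}

The obstruction also applies to cluster structures in the sense of \cite{BIRS}.

\begin{theorem*}(Theorem~\ref{thm:CY})
There is a skew-symmetrizable matrix of size $18$ which has no categorification without loops and $2$-cycles in any Hom-finite $2$-Calabi--Yau triangulated category over any field.
\end{theorem*}

We do not decide realizability for each individual matrix. Nor do our results exclude categorifications with loops, in the spirit of \cite{GLS}.

The paper is organized as follows. In Section~\ref{sec:prelim} we define mutation of species. In Section~\ref{sec:potentials} we show that in characteristic zero the existence of a non-degenerate potential is a condition on bimodules alone. In Section~\ref{sec:segre} we verify this condition for certain Segre products. In Section~\ref{sec:negative} we give the counterexamples, and in Section~\ref{sec:CY} we treat $2$-Calabi--Yau categories. We end with examples over the real numbers in Section~\ref{sec:examples}.

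\section{Preliminaries}\label{sec:prelim}

An integer matrix $B=(b_{ij})$ of size $n$ has \emph{skew-symmetrizer} $(d_1,\dots,d_n)$ if the $d_i$ are positive integers with $d_ib_{ij}=-d_jb_{ji}$. Write $[b]_+=\max(b,0)$. The mutation $\mu_l(B)=(b'_{ij})$ is given by $b'_{ij}=-b_{ij}$ if $l\in\{i,j\}$, and otherwise by
\[
b'_{ij}=b_{ij}+[b_{il}]_+[b_{lj}]_+-[-b_{il}]_+[-b_{lj}]_+ .
\]
We draw an arrow $i\to j$ when $b_{ij}>0$, and call $i,j$ adjacent when $b_{ij}\ne0$.

Let $D,E$ be division rings. All our bimodules are finite dimensional on both sides, so they satisfy the Krull--Schmidt theorem. A $D$-$E$-bimodule $N$ is \emph{dualisable} if $\Hom_D(N,D)\cong\Hom_E(N,E)$, and then we write $N^*$ for this $E$-$D$-bimodule. In this case $N^{**}\cong N$, and dualising reverses tensor products. A bimodule $G$ is \emph{invertible} if it has dimension one on both sides. Then $G$ is given by an isomorphism of division rings and $G^*$ is its inverse.

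\begin{definition}
A \emph{species} $S=(D_i,M_{ij})$ consists of division rings $D_1,\dots,D_n$ and dualisable $D_i$-$D_j$-bimodules $M_{ij}$ with $M_{ii}=0$. It is a \emph{$\K$-species} if the $D_i$ are finite dimensional algebras over a field $\K$ acting centrally on all $M_{ij}$. It is \emph{$2$-acyclic} if for all $i,j$ one of $M_{ij},M_{ji}$ is zero. It \emph{realizes} $B$ if
\[
\dim_{D_i}M_{ij}=[b_{ij}]_+,\qquad \dim_{D_j}M_{ij}=[-b_{ji}]_+ .
\]
\end{definition}

Over a field $\K$ every bimodule is dualisable, with $N^*\cong\Hom_\K(N,\K)$.

\begin{definition}\label{def:mutation}
Let $S$ be $2$-acyclic. Its \emph{premutation} at $l$ has the same division rings and the bimodules
\[
\widetilde M_{li}=M_{il}^*,\qquad \widetilde M_{jl}=M_{lj}^*,\qquad
\widetilde M_{ij}=M_{ij}\oplus (M_{il}\otimes_{D_l}M_{lj})\qquad(i,j\ne l).
\]
A \emph{mutation} of $S$ at $l$ is a species obtained from it by deleting, for each pair $i<j$, a dualisable summand $N$ of $\widetilde M_{ij}$ and a summand $N^*$ of $\widetilde M_{ji}$.
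\end{definition}

\begin{lemma}\label{lem:unique}
Let $S$ realize $B$ and assume that $S$ has a $2$-acyclic mutation $S'$ at $l$. Then the following hold.
\begin{enumerate}
\item $S'$ is unique up to isomorphism and realizes $\mu_l(B)$. We denote it by $\mu_l(S)$.
\item If $b'_{ij}\ge0$, then $\widetilde M_{ij}\cong\widetilde M_{ji}^*\oplus M'_{ij}$. In particular $\widetilde M_{ij}\cong\widetilde M_{ji}^*$ if $b'_{ij}=0$.
\item If $S''$ is a mutation at $l$ in which $M''_{ij}$ and $(M''_{ji})^*$ never have a common non-zero summand, then $S''\cong S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting summands does not change the class $[\widetilde M_{ij}]-[\widetilde M_{ji}^*]$ in the split Grothendieck group, which is free abelian. For $S'$ and $S''$ the two bimodules are the positive and negative parts of this class. Taking dimensions gives the rule for $\mu_l(B)$.
\end{proof}

Note that for $i,j\neq l$ the mutation changes $M_{ij}$ only if both $i$ and $j$ are adjacent to $l$.

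\begin{definition}
A $2$-acyclic species is \emph{mutable} if every finite sequence of mutations can be carried out within $2$-acyclic species.
\end{definition}

\begin{remark}\label{rem:necessary}
In each theory of species with potentials, a mutation consists of a premutation followed by the removal of a trivial summand, whose bimodule has the form $N\oplus N^*$. So the underlying species undergoes a mutation in the sense of Definition~\ref{def:mutation}. A potential is non-degenerate if all iterated mutations are $2$-acyclic. Hence \emph{a species with a non-degenerate potential is mutable}. This is all that we use about potentials in Section~\ref{sec:negative}.
\end{remark}

\section{Species with Potentials}\label{sec:potentials}

In this section $\K$ has characteristic zero and $S$ is a $\K$-species. Our goal is the following converse to Remark~\ref{rem:necessary}.

\begin{theorem}\label{thm:generic}
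Let $\K$ be an uncountable field of characteristic zero. A $2$-acyclic $\K$-species admits a non-degenerate potential if and only if it is mutable.
\end{theorem}

We deduce it from \cite{DWZ1} by extending scalars, a standard device for species (compare \cite{Geu}). We first fix the definitions, which follow those of \cite{DWZ1}.

Put $D=\prod_iD_i$, with idempotents $e_i$, and $M=\bigoplus M_{ij}$. All $D$-bimodules are semisimple. Let $\widehat T(S)=\prod_{r\ge0}M^{\otimes_Dr}$, let $\mathfrak m$ be the ideal of elements without constant term, and let $\Cyc_r(S)$ be the degree $r$ part of the tensor algebra modulo commutators. A \emph{potential} is an element $W$ of $\prod_{r\ge2}\Cyc_r(S)$. A \emph{right equivalence} is an isomorphism of completed tensor algebras which fixes $D$ and matches the potentials. The pair $(S,W)$ is \emph{reduced} if $W$ has no quadratic term. It is \emph{trivial} if $M=N\oplus N^*$ and $W=\sum_sa_sa_s^*$, for dual $\K$-bases $(a_s)$ and $(a_s^*)$ of $N$ and $N^*$.

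Over an algebraic closure $\overline\K$ we have
\[
D\otimes\overline\K=\prod_{x\in I}\End(V_x),\qquad M\otimes\overline\K=\bigoplus_{x,y\in I}V_x\otimes U_{xy}\otimes V_y^*,
\]
where $I=\bigsqcup I_i$ and $I_i$ indexes the simple factors of $D_i\otimes\overline\K$. Put $m_x=\dim V_x$. Let $Q(S)$ be the quiver with vertices $I$ and arrow spaces $U_{xy}$. Cutting by a sum of primitive idempotents, one from each factor, gives the completed path algebra of $Q(S)$. It also gives isomorphisms $\Cyc_r(S)\otimes\overline\K\cong\Cyc_r(Q(S))$, computed by contracting the spaces $V_x$. Thus $(S,W)$ has an associated quiver with potential, and right equivalences induce right equivalences.

Under this contraction $\sum a_sa_s^*$ becomes $\sum m_xm_y\,uu^*$, where $u$ runs over the arrows from $x$ to $y$ coming from $N$. So trivial pairs go to trivial pairs. The same computation shows that for $D$-bimodules $N,N'$ the map
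\begin{equation}\label{eq:casimir}
\Hom_{D\text{-}D}(N,N')\longrightarrow N'\otimes_{D\otimes D^{\op}}N^*,\qquad f\longmapsto\sum_sf(a_s)\otimes a_s^*
\end{equation}
is bijective.

\begin{lemma}\label{lem:split}
Every $(S,W)$ is right equivalent to the direct sum of a reduced and a trivial species with potential.
\end{lemma}

\begin{proof}
By \eqref{eq:casimir} the quadratic term is given by bimodule maps $M_{ji}^*\to M_{ij}$ for $i<j$. Splitting off their kernels and images, we get $M=N\oplus N^*\oplus M^{\mathrm{red}}$ with quadratic term $\sum a_sa_s^*$. Rotating the remaining terms and using \eqref{eq:casimir} again, we can write
\[
W=\sum a_sa_s^*+\sum f(a_s)a_s^*+\sum a_sg(a_s^*)+W'.
\]
Here $f:N\to\mathfrak m^c$ and $g:N^*\to\mathfrak m^c$ are bimodule maps with $c\ge2$, and $W'$ has order at least $3$ and involves only $M^{\mathrm{red}}$. The automorphism which is $1-f$ on $N$, $1-g$ on $N^*$ and $1$ on $M^{\mathrm{red}}$ takes $W$ to $\sum a_sa_s^*+W'$ plus terms of order at least $2c$. This has the same form as before, with $c$ replaced by $2c-1>c$. Iterating gives a convergent sequence of automorphisms, and its limit is the required right equivalence.
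\end{proof}

Now let $S$ be $2$-acyclic and let $l$ be a vertex. Represent $W$ by cycles which do not start at $l$. Reading each passage through $l$ as an element of $Me_l\otimes_{D_l}e_lM$ gives a potential $[W]$ on the premutation. Put
\[
\widetilde W=[W]+\sum_{s,t}[a_s\otimes b_t]\,b_t^*a_s^*,
\]
where $(a_s)$ and $(b_t)$ are $\K$-bases of $Me_l$ and $e_lM$. A \emph{mutation} of $(S,W)$ at $l$ is a reduced summand of the premutation with this potential, as in Lemma~\ref{lem:split}. We call $W$ \emph{non-degenerate} if all iterated mutations are $2$-acyclic.

\begin{lemma}\label{lem:orbit}
The quiver with potential of a mutation of $(S,W)$ at $l$ is right equivalent to the one obtained from that of $(S,W)$ by mutating successively at the vertices of $I_l$.
\end{lemma}

\begin{proof}
After contraction the second term of $\widetilde W$ is $\sum m_xm_ym_z[uu']u'^*u^*$, summed over the paths $x\xrightarrow{u}y\xrightarrow{u'}z$ with $y\in I_l$. The coefficients are removed by rescaling the arrows $u^*$ and $u'^*$. There are no arrows between vertices of $I_l$. So we obtain the composite of the premutations of \cite{DWZ1} at these vertices.

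A premutation at one vertex of $I_l$ does not change the arrows at the others. Hence none of them ever lies on a $2$-cycle, and no trivial summand split off along the way has an arrow at one of them. Premutation respects right equivalence \cite[Theorem 5.2]{DWZ1} and leaves such summands untouched. Reduced parts are unique up to right equivalence \cite[Theorem 4.6]{DWZ1}. So reducing after each step and reducing once at the end give the same result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
One direction is Remark~\ref{rem:necessary}. Let $S$ be mutable. The quiver $Q(S)$ is $2$-acyclic. By \cite[Corollary 7.4]{DWZ1} there are countably many non-zero polynomials, each in finitely many coefficients of a potential on $Q(S)$, such that the potential is non-degenerate whenever none of them vanishes. Express them in the coordinates given by $\K$-bases of the spaces $\Cyc_r(S)$. Their coefficients generate a countable subfield of $\overline\K$. Since $\K$ is uncountable, we can choose all coordinates in $\K$ and algebraically independent over this subfield. This defines a potential $W$ on $S$ which is non-degenerate on $Q(S)$.

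Let $(S'',W'')$ be a mutation of $(S,W)$ at $l$. By Lemma~\ref{lem:orbit} its quiver is $2$-acyclic and its potential is non-degenerate on that quiver. A common non-zero summand of $M''_{ij}$ and $(M''_{ji})^*$ would give a $2$-cycle in $Q(S'')$. Hence $S''\cong\mu_l(S)$ by Lemma~\ref{lem:unique}(3), and $S''$ is $2$-acyclic and mutable. The theorem follows by induction on the number of mutations.
\end{proof}

\section{Segre Products of Species}\label{sec:segre}

In this section we construct mutable species. We use the following form of the product in \cite[Proposition 11.5]{Sod}.

\begin{definition}
Let $(C_i,N_{ij})$ and $(C_i',N'_{ij})$ be two families of $\K$-algebras and bimodules on the same vertices. Their \emph{Segre product} is the family $(C_i\otimes_\K C'_i,\ N_{ij}\otimes_\K N'_{ij})$.
\end{definition}

If the two tensor algebras are graded by paths, then the tensor algebra of the product is the diagonal part of their tensor product.

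\begin{theorem}\label{thm:positive}
Let $B$ have skew-symmetrizer $(d_1,\dots,d_n)$. Assume that, for every prime $p$, the numbers occurring at least three times among $v_p(d_1),\dots,v_p(d_n)$ all have the same parity. Then there are a field $\K$ and a $\K$-species realizing $B$ which admits a non-degenerate potential.
\end{theorem}

We begin with the construction. After multiplying all $d_i$ by a suitable product of primes, we may assume that
\begin{equation}\label{eq:twice}
\text{for every prime $p$, each odd number occurs at most twice among the $v_p(d_i)$.}
\end{equation}
Consider the finitely many pairs $\alpha=(p,e)$ with $p$ prime, $e\ge1$ and $2e-1\le\max_iv_p(d_i)$. Let $\K=\C(s_\alpha,t_\alpha)$ be the rational function field with two variables for each pair. Let $\zeta_p$ be a primitive $p$-th root of unity, and put
\[
A_\alpha=\K\langle x,y\rangle/(x^p-s_\alpha,\ y^p-t_\alpha,\ yx-\zeta_pxy),\qquad L_\alpha=\K(x)\subset A_\alpha .
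\]
The algebra $A_\alpha$ is central simple of dimension $p^2$. The field $L_\alpha$ is cyclic of degree $p$, and its Galois group is generated by conjugation with $y$. The algebra $\bigotimes_\alpha A_\alpha$ is a central localization of a quantum torus. So it is a finite dimensional domain, and it and all its subalgebras are division algebras.

For each $\alpha=(p,e)$ put
\[
C_i^\alpha=\begin{cases}\K,&\text{if }v_p(d_i)\le2e-2,\\ L_\alpha,&\text{if }v_p(d_i)=2e-1,\\ A_\alpha,&\text{if }v_p(d_i)\ge2e.\end{cases}
\]
For $i\ne j$ let $N^\alpha_{ij}$ be the larger of $C_i^\alpha$ and $C_j^\alpha$, viewed as a bimodule. Let $(D_i,N_{ij})$ be the Segre product of these families over all $\alpha$. Then $D_i$ is a division algebra and
\[
\dim_\K D_i=d_i,\qquad \dim_\K N_{ij}=\lcm(d_i,d_j).
\]
For $i\neq j$ let $\Gamma_{ij}$ be the product of the groups $\Gal(L_\alpha/\K)$ over those $\alpha$ for which $C_i^\alpha=C_j^\alpha=L_\alpha$. It acts on $D_i$. We write ${}_\gamma N$ for a bimodule $N$ with its left action twisted by $\gamma$.

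\begin{lemma}\label{lem:simples}
Let $i,j,l$ be distinct.
\begin{enumerate}
\item The bimodules ${}_\gamma N_{ij}$ with $\gamma\in\Gamma_{ij}$ are pairwise non-isomorphic, and they are all the simple $D_i$-$D_j$-bimodules.
\item Let $X$ be a $D_i$-$D_l$-bimodule and $Y$ a $D_l$-$D_j$-bimodule. Then all simple bimodules occur in $X\otimes_{D_l}Y$ with the same multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dimension of any $D_i$-$D_j$-bimodule is divisible by $\lcm(d_i,d_j)$, so ${}_\gamma N_{ij}$ is simple. The centre of $D_i\otimes D_j^{\op}$ is $\bigotimes_\alpha Z(C_i^\alpha)\otimes Z(C_j^\alpha)$. The fields $L_\alpha$ are linearly disjoint and $L_\alpha\otimes L_\alpha\cong L_\alpha^{p}$, so this centre is a product of $|\Gamma_{ij}|$ fields. It acts on the bimodules ${}_\gamma N_{ij}$ through distinct factors.

(2) Suppose $C_i^\alpha=C_j^\alpha=L_\alpha$. By \eqref{eq:twice}, $C_l^\alpha$ is $\K$ or $A_\alpha$. In either case, twisting $N_{il}^\alpha$ by an element of $\Gal(L_\alpha/\K)$ does not change its isomorphism class. The isomorphism is the Galois automorphism in the first case, and left multiplication by a power of $y$ in the second. The groups $\Gamma_{ij}$ and $\Gamma_{il}$ act on different tensor factors. So by (1) every simple $D_i$-$D_l$-bimodule is invariant under twisting by $\Gamma_{ij}$.Hence the same holds for $X$, which is semisimple, and for $X\otimes Y$. By (1), $\Gamma_{ij}$ permutes the simple $D_i$-$D_j$-bimodules transitively.
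\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Call a class in the Grothendieck group of $D_i$-$D_j$-bimodules \emph{balanced} if any two of its coefficients, in the basis of simple bimodules, differ by at most one. The coefficients of a balanced class are all non-negative or all non-positive. Call a species over the $D_i$ balanced if all classes $[M_{ij}]-[M_{ji}^*]$ are balanced.

The integer $d_ib_{ij}=-d_jb_{ji}$ is divisible by $\lcm(d_i,d_j)$. If $b_{ij}>0$, let $M_{ij}$ be a sum of $d_ib_{ij}/\lcm(d_i,d_j)$ simple bimodules, distributed as evenly as possible over the isomorphism classes. Otherwise let $M_{ij}=0$. This is a balanced species realizing $B$.

Consider the premutation at $l$ of a balanced $2$-acyclic species. If $l\in\{i,j\}$, the class $[M_{ij}]-[M_{ji}^*]$ changes sign. Otherwise it changes by
\[
[M_{il}\otimes M_{lj}]-[(M_{jl}\otimes M_{li})^*],
\]
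and all coefficients of this class are equal by Lemma~\ref{lem:simples}(2). So the premutation is balanced. Since bimodules are semisimple, one of $\widetilde M_{ij}$ and $\widetilde M_{ji}^*$ is a summand of the other. Therefore a $2$-acyclic mutation exists, and it is again balanced. By induction our species is mutable, and Theorem~\ref{thm:generic} provides a non-degenerate potential.
\end{proof}

\section{Matrices without Mutable Realizations}\label{sec:negative}

In this section there is no assumption on the characteristic. Both counterexamples rest on the following lemma.

\begin{lemma}\label{lem:centre}
Let $D,E,D'$ be division rings. Let $X$ be a $D$-$E$-bimodule and $Y$ an $E$-$D'$-bimodule, both non-zero. Assume that $X\otimes_EY\cong G^{\oplus r}$ with $G$ invertible. Then every $z\in Z(D)$ acts on $X$ as right multiplication by an element of $Z(E)$. For the resulting embedding $Z(D)\to Z(E)$ there is an integer $m$ with
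\[
\dim_DX\cdot\dim_EX=m^2\,[Z(E):Z(D)].
\]
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y\otimes G^*$, we may assume that $G=D$. Put $X^\vee=\Hom_E(X,E)$, so that $X\otimes_EY\cong\Hom_E(X^\vee,Y)$. The standard basis of $D^{\oplus r}$ commutes with $D$, so it corresponds to bimodule maps $c_1,\dots,c_r:X^\vee\to Y$. Their common kernel is a sub-bimodule, and is therefore killed by all the maps $dc_s$ with $d\in D$. These span $\Hom_E(X^\vee,Y)$, so the common kernel is zero. Thus $X^\vee$ embeds in $Y^{\oplus r}$.

It follows that the $D$-bimodule $R=\End_E(X)\cong X\otimes_EX^\vee$ embeds in $D^{\oplus r^2}$. As $D$ is a simple bimodule, $R\cong D^{\oplus t}$, where $t=\dim_DX\cdot\dim_EX$. Let $C$ be the centralizer of $D$ in $R$. Then $[C:Z(D)]=t$, and multiplication is a ring isomorphism $D\otimes_{Z(D)}C\to R$.

Now $R$ is a matrix ring over $E$. So it is simple, and its centre is $Z(E)$ acting by right multiplication. Hence $C$ is simple, with centre $Z(E)\supset Z(D)$. The dimension of $C$ over its centre is a square.
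\end{proof}

The matrix $B_6$ in \eqref{eq:six} has skew-symmetrizer $(2,2,2,1,1,1)$ and arrows
\[
2\rightrightarrows1,\quad 1\to3\to2,\quad 1\to4\to2,\qquad\qquad
6\rightrightarrows5,\quad 5\to4\to6,\quad 5\to3\to6 .
\]

\begin{theorem}\label{thm:six}
Let $\K$ be any field. No $\K$-species realizing $B_6$ is mutable.
\end{theorem}

\begin{proof}
Suppose that $S$ is such a species. The bimodules $M_{13}$, $M_{32}$, $M_{54}$, $M_{46}$ are invertible. We use them to identify $D_1=D_3=D_2=D$ and $D_5=D_4=D_6=E$, so that they become regular bimodules. Put
\[
X=M_{14},\qquad X'=M_{42},\qquad Y=M_{53},\qquad Y'=M_{36}.
\]
Each of these has dimension $1$ over $D$ and $2$ over $E$, so each is simple. We apply Lemma~\ref{lem:unique}(2) repeatedly.

\emph{Step 1.} In $\mu_4(B_6)$ we have $b_{12}=0$ and $b_{65}=1$. Hence
\begin{equation}\label{eq:M21}
M_{21}\cong(X\otimes_EX')^*,
\end{equation}
and $E$ is a summand of $M_{65}$. In $\mu_3(B_6)$ we have $b_{56}=0$ and $b_{21}=1$. Hence $M_{65}\cong(Y\otimes_DY')^*$, and $M_{21}\cong D\oplus H$ with $H$ invertible.

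In particular there is a non-zero bimodule map $Y\otimes_DY'\to E$. It gives a non-zero map $Y'\to Y^*$, so $Y'\cong Y^*$.

\emph{Step 2.} We mutate $S$ successively at $3,5,6,3$. The non-zero bimodules of $\mu_3(S)$ are those at the vertex $4$, which are unchanged, together with
\[
M_{21}=H,\qquad M_{23}=M_{31}=D,\qquad M_{35}=M_{16}=Y^*,\qquad M_{52}=M_{63}=Y .
\]
The mutation at $5$ changes $b_{32}$ from $-1$ to $1$. Hence $Y^*\otimes_EY\cong D\oplus\Psi$ with $\Psi$ invertible, and the new bimodule $M_{32}$ is $\Psi$. The vertices $1$ and $6$ are not adjacent to $5$, so $M_{21}$, $M_{31}$, $M_{16}$ and $M_{63}$ are unchanged.

In the same way, the mutation at $6$ changes $b_{13}$ from $-1$ to $1$ and gives $M_{13}\cong\Psi$. It does not change $M_{21}$ or $M_{32}$, because $2$ is not adjacent to $6$.

The final mutation at $3$ changes $b_{12}$ from $-1$ to $0$. Therefore $H^*\cong\Psi\otimes_D\Psi$.

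\emph{Step 3.} The bimodule $Y^*\otimes_EY\cong D\oplus\Psi$ is self-dual, so $\Psi\cong\Psi^*$ by the Krull--Schmidt theorem. Thus $H\cong D$, and \eqref{eq:M21} gives
\begin{equation}\label{eq:XX}
X\otimes_EX'\cong D\oplus D .
\end{equation}
The permutation $(1\,5)(2\,6)(3\,4)$ preserves the arrows and interchanges $(D,X,X')$ with $(E,Y,Y')$. We have only used that $X,X',Y,Y'$ have dimensions $1$ and $2$, and not on which side. So the same argument, with the sequence $4,1,2,4$, gives
\begin{equation}\label{eq:YY}
Y\otimes_DY'\cong E\oplus E .
\end{equation}
By Lemma~\ref{lem:centre}, \eqref{eq:XX} implies $[Z(E):\K]=2[Z(D):\K]$, while \eqref{eq:YY} implies $[Z(D):\K]=2[Z(E):\K]$. This is a contradiction.
\end{proof}

The last step uses finite dimensionality over $\K$. To avoid this, we arrange that both applications of Lemma~\ref{lem:centre} concern the same bimodule.

\begin{definition}
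Let $u,v$ be coprime positive integers and put $r=uv$. The matrix $B(u,v)$ has the $2r+6$ vertices $1,2,3,4,p_0,\dots,p_r,q_0,\dots,q_r$. Its skew-symmetrizer is $v$ at $2,4,p_0,\dots,p_r$ and $u$ at $1,3,q_0,\dots,q_r$. Its arrows are
\[
1\to2\to3\to4,\qquad 2\to4,\quad 4\to p_s\to2,\qquad 1\to3,\quad 3\to q_s\to1\qquad(0\le s\le r).
\]
The entries along the first path are $b_{12}=b_{34}=v$, $b_{21}=b_{43}=-u$, $b_{23}=u$ and $b_{32}=-v$. All other arrows $i\to j$ have $b_{ij}=1=-b_{ji}$.
\end{definition}

\begin{theorem}\label{thm:star}
If $uv$ is not a square, then no species over division rings realizing $B(u,v)$ is mutable. In particular this holds for $B(2,1)$, which has size $10$.
\end{theorem}

\begin{proof}
Suppose that $S$ is such a species, and put $G=M_{24}$, which is invertible. Mutating $S$ at a single vertex $p_s$ gives $b_{24}=0$. Hence $M_{4p_s}\otimes M_{p_s2}\cong G^*$ for every $s$.

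The vertices $p_0,\dots,p_r,3$ are pairwise non-adjacent. So mutating at one of them does not change the bimodules at the others. After mutating at $p_0,\dots,p_r$ we therefore have $M_{24}=0$ and $M_{42}\cong(G^*)^{\oplus r}$. A further mutation at $3$ gives $b_{24}=-r+uv=0$, and thus
\[
M_{23}\otimes_{D_3}M_{34}\cong M_{24}^{\oplus r}
\]
holds in $S$. Using $q_0,\dots,q_r,2$ instead, we get
\[
M_{12}\otimes_{D_2}M_{23}\cong M_{13}^{\oplus r}.
\]
By Lemma~\ref{lem:centre}, the first isomorphism shows that $M_{23}$ induces an embedding $Z(D_2)\to Z(D_3)$, with $uv=m^2[Z(D_3):Z(D_2)]$. Apply the lemma over the opposite rings to the second isomorphism. It shows that every element of $Z(D_3)$ acts on $M_{23}$ as an element of $Z(D_2)$. So the embedding is onto and $uv=m^2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item Every skew-symmetrizable matrix of size at most $5$ is realized by a species over a field with a non-degenerate potential. This fails in size $6$.
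\item Let $\mathcal D$ be a set of positive integers. Then every matrix having a skew-symmetrizer with entries in $\mathcal D$ is realized by a species with a non-degenerate potential if and only if $d/d'$ is the square of a rational number for all $d,d'\in\mathcal D$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In a list of at most five numbers, at most one value occurs three times. Apply Theorem~\ref{thm:positive}, Theorem~\ref{thm:six} and Remark~\ref{rem:necessary}.

(2) If all ratios are squares, then for each $p$ all $v_p(d)$ have the same parity, and Theorem~\ref{thm:positive} applies. Otherwise some ratio $d/d'$ is not a square. Write it as $u/v$ in lowest terms. Then $uv$ is not a square, and $B(u,v)$ has a skew-symmetrizer with entries $d$ and $d'$. Apply Theorem~\ref{thm:star}.
\end{proof}

\section{$2$-Calabi--Yau Categories}\label{sec:CY}

Let $\mathcal C$ be a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category over a field $\K$. Let $T=\bigoplus T_i$ be a basic cluster tilting object. Its species is given by
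\[
D_i=\End(T_i)/\rad,\qquad M_{ij}=\rad(T_j,T_i)/\rad^2(T_j,T_i),
\]
with radicals taken in $\add T$. By \cite[Theorem 5.3]{IY} each $T_l$ has a unique replacement $T'_l$, giving a cluster tilting object $\mu_l(T)$. There are exchange triangles
\[
T'_l\xrightarrow{f}U\xrightarrow{g}T_l\to T'_l[1],\qquad T_l\to U'\to T'_l\to T_l[1],
\]
in which the first two maps are minimal $\add(T/T_l)$-approximations.

\begin{definition}
We say that $(\mathcal C,T)$ \emph{categorifies $B$ without loops and $2$-cycles} if, for every sequence of mutations, the species of the mutated object realizes the mutated matrix.
\end{definition}

This is the valued form of the condition on quivers in a cluster structure \cite{BIRS}. Let $\pi$ be the characteristic of $\K$ if it is positive, and $\pi=1$ otherwise.

\begin{theorem}\label{thm:CY}
If $(\mathcal C,T)$ categorifies $B(u,v)$ without loops and $2$-cycles, then $uv$ or $\pi uv$ is a square. In particular $B(6,1)$, which has size $18$, has no such categorification over any field.
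\end{theorem}

We need to know how some of the bimodules change under mutation.

\begin{lemma}\label{lem:CYmut}
Assume that $(\mathcal C,T)$ categorifies a matrix without loops and $2$-cycles. Let $(D'_i,M'_{ij})$ be the species of $T'=\mu_l(T)$, and let $i,j,l$ be distinct.
\begin{enumerate}
\item There is an isomorphism $D'_l\cong D_l$ under which $M'_{jl}\cong M_{lj}^*$ and $M'_{li}\cong M_{il}^*$.
\item If $i$ is not adjacent to $l$, then $M'_{ij}\cong M_{ij}$ and $M'_{ji}\cong M_{ji}$.
\item If $M_{li}$, $M_{jl}$ and $M_{ji}$ are zero, then there is an exact sequence of bimodules
\[
0\to M_{il}\otimes_{D_l}M_{lj}\to M'_{ij}\to M_{ij}\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are no loops at $l$, so the first exchange triangle shows that $\Hom(T_l,T'_l[1])$ is an invertible $D'_l$-$D_l$-bimodule. Identify $D_l'$ with $D_l$ by means of the connecting morphism. Then the two ends of any endomorphism of the triangle have the same class in $D_l$.

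The map $g$ identifies $\Hom(T_j,U)/\rad$ with $M_{lj}$, and $f$ identifies $\Hom(U,T_j)/\rad$ with $M'_{jl}$. Composition is a perfect pairing of these spaces into $D_j$. It is $D_l$-balanced because endomorphisms of $T_l$ extend to the triangle. Hence $M'_{jl}\cong M_{lj}^*$.

The second triangle gives $M'_{li}\cong M_{il}^*$ for the identification defined by $\Hom(T'_l,T_l[1])$. By the $2$-Calabi--Yau property this bimodule is the $\K$-dual of $\Hom(T_l,T'_l[1])$, and hence its inverse. So the two identifications differ by an inner automorphism.

(2) The object $T_i$ is a summand of neither $U$ nor $U'$. So a map $T_j\to T_i$ or $T_i\to T_j$ factoring through $T_l$ or $T'_l$ is a composite of two radical maps in $\add(T/T_l)$. Both sides can therefore be computed in $\add(T/T_l)$.

(3) Apply the reduction of \cite[Theorems 4.7 and 4.9]{IY} with respect to the remaining summands of $T$. This does not change the bimodules in question, so we may assume that $T=T_i\oplus T_l\oplus T_j$. The species of $T$ has no oriented cycles. Hence $\End(T_a)=D_a$ for all $a$, there are no non-zero maps from $T_i$ to $T_l\oplus T_j$, and composition gives an exact sequence
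\[
M_{il}\otimes_{D_l}M_{lj}\to\Hom(T_j,T_i)\to M_{ij}\to0 .
\]

The minimal left approximation of $T_i$ by the other summands is zero, so the replacement of $T_i$ is $T_i[1]$. We get a triangle $T_i[1]\to U_i\to T_i\to T_i[2]$ in which $U_i\to T_i$ is a minimal right approximation. Since $\Hom(T_j,T_i[1])=0$, the map $\Hom(T_j,U_i)\to\Hom(T_j,T_i)$ is injective. The copies of $T_l$ in $U_i$ contribute $M_{il}\otimes M_{lj}$ to its domain. So the sequence above is also exact on the left.

Finally, any map $T_j\to T'_l\to T_i$ factors through $T_j\to T'_l\to U$. This is a radical map in $\add T_j$, and so it is zero. Hence $M'_{ij}=\Hom(T_j,T_i)$.
\end{proof}

For a finite dimensional division algebra $D$ let $\sigma(D)$ be the separable degree of $Z(D)$ over $\K$. Then $\dim_\K D$ is the product of $\sigma(D)$, a power of $\pi$ and a square.

\begin{lemma}\label{lem:separable}
Let $D,E,D'$ be finite dimensional division algebras. Let $X$ be a $D$-$E$-bimodule and $Y$ an $E$-$D'$-bimodule, both non-zero, on which $\K$ acts centrally. If all composition factors of $X\otimes_EY$ are isomorphic to one invertible bimodule $G$, then $\sigma(D)$ divides $\sigma(E)$.
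\end{lemma}

\begin{proof}
Let $F$ be the separable closure of $\K$ in $Z(D)$. Let $z\mapsto z'$ be the isomorphism from $F$ to a subfield $F'\subset Z(D')$ induced by $G$. The elements $z\otimes1-1\otimes z'$ generate an ideal of $F\otimes_\K F'$ which acts nilpotently on $X\otimes_EY$. Since $F\otimes_\K F'$ is a product of fields, it acts as zero. So $zx\otimes y=x\otimes yz'$ for all $x\in X$ and $y\in Y$.

Fix $z\ne0$ and $y\ne0$. For $x\ne0$ this equality gives $\lambda\in E$ with $zx=x\lambda$ and $\lambda y=yz'$. The second equation shows that $\lambda$ does not depend on $x$. Replacing $x$ by $x\mu$ with $\mu\in E$ then shows that $\lambda$ is central. So $z\mapsto\lambda$ embeds $F$ in $Z(E)$ over $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Put $G=M_{24}$. The species of $\mu_{p_s}(T)$ has no arrows between $2$ and $4$. Applying Lemma~\ref{lem:CYmut}(3) to the mutation from $\mu_{p_s}(T)$ back to $T$ gives $G\cong M'_{2p_s}\otimes M'_{p_s4}$. By Lemma~\ref{lem:CYmut}(1) we get $M_{4p_s}\otimes M_{p_s2}\cong G^*$ for every $s$.

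Now mutate $T$ successively at $p_0,\dots,p_r$. By Lemma~\ref{lem:CYmut}(2), each step preserves the bimodules at the later vertices $p_s$. After the first step $M_{24}=M_{42}=0$. By Lemma~\ref{lem:CYmut}(3), each later step extends $M_{42}$ by a copy of $G^*$. We arrive at an object $T^\circ$ for which all composition factors of $M^\circ_{42}$ are isomorphic to $G^*$.

The species of $T''=\mu_3(T^\circ)$ has arrows $4\to3\to2$ and no arrows between $2$ and $4$. Applying Lemma~\ref{lem:CYmut}(3) to the mutation from $T''$ back to $T^\circ$ gives $M^\circ_{42}\cong M''_{43}\otimes M''_{32}$, where the tensor product is over $D''_3\cong D_3$. Hence $\sigma(D_4)$ divides $\sigma(D_3)$ by Lemma~\ref{lem:separable}.

The same argument with $q_0,\dots,q_r,2$ shows that $\sigma(D_3)$ divides $\sigma(D_2)$. Since $D_2\cong D_4$, we conclude that $\sigma(D_2)=\sigma(D_3)$. Therefore $u/v=\dim_\K D_3/\dim_\K D_2$ is a square times a power of $\pi$.
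\end{proof}

\section{Examples over the Real Numbers}\label{sec:examples}

When only one pair $\alpha$ occurs in Section~\ref{sec:segre} and its prime is $2$, the proofs go through with $\R\subset\C\subset\HH$ in place of $\K\subset L_\alpha\subset A_\alpha$.

\begin{example}
Delete the vertex $6$ from $B_6$. The skew-symmetrizer $(2,2,2,1,1)$ does not satisfy \eqref{eq:twice}, so we replace it by $(4,4,4,2,2)$. The construction gives $D_1=D_2=D_3=\HH$, $D_4=D_5=\C$ and
\[
M_{21}=\HH\oplus\HH,\qquad M_{13}=M_{32}=M_{14}=M_{42}=M_{53}=\HH,\qquad M_{54}=\C .
\]
Only the pair $\{4,5\}$ has more than one simple bimodule, namely $\C$ and its conjugate $\overline\C$. Their multiplicities differ by at most one after any sequence of mutations. So this $\R$-species has a non-degenerate potential.
\end{example}

\begin{example}
For $B_6$ itself there are two natural choices of real division algebras. In both, take $X,X',Y,Y'$ to be $D$, in the notation of Theorem~\ref{thm:six}. If $(D,E)=(\C,\R)$, then \eqref{eq:YY} holds, but
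\[
X\otimes_EX'=\C\otimes_\R\C\cong\C\oplus\overline\C .
\]
If $(D,E)=(\HH,\C)$, then \eqref{eq:XX} holds, but
\[
Y\otimes_DY'=\HH\cong\C\oplus\overline\C .
\]
So each choice satisfies exactly one of the two necessary conditions. The summand $\overline\C$ is what remains after dividing by the Casimir element. It thus lies in the degree two part of the preprojective algebra of a species of type $B_2$, one of the algebras studied in \cite{Sod}. Changing the division algebras moves this twisted summand from one vertex to the other, and Lemma~\ref{lem:centre} shows that it cannot be removed from both.
\end{example}

\end{document}
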